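\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\para#1{\par\medskip\textbf{#1}\addtocounter{theorem}{1}}

\newcommand\CA{\mathcal A}
\newcommand\CC{\mathcal C}
\newcommand\CZ{\mathcal Z}
\newcommand\BC{\mathbf C}
\newcommand\BZ{\mathbf Z}
\newcommand\BF{\mathbf F}
\newcommand\one{\mathbf 1}
\newcommand\ot{\otimes}
\newcommand\iv{^{-1}}
\newcommand\ol{\overline}
\newcommand\wt{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title{The obstruction to time reversal \\ for unitary modular categories}
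\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A time reversal symmetry $T$ of a unitary modular category has an
obstruction class in $H^3(\BZ/2,\CA)$. Barkeshli and Cheng gave
sufficient conditions for this class to be non-zero, in terms of the
modular data and the permutation of simple objects. We give a
necessary and sufficient condition, by proving that the Wang--Levin
sum of an isomorphism $T^2\simeq\mathrm{id}$ equals $\pm1$ when the
isomorphism defines an action of $\BZ/2$, and equals $0$ otherwise.
We also show that the modular data and the permutation alone do not
determine whether the class vanishes.
\end{abstract}

\maketitle

\addtocounter{section}{-1}
\section{Introduction}
Let $\CC$ be a unitary modular category, and $T$ an antiunitary
braided autoequivalence of $\CC$ whose square is isomorphic to the
identity. Such a $T$ need not come from an action of $\BZ/2$. The
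obstruction is a class in $H^3(\BZ/2,\CA)$, where $\CA$ is the group
of invertible objects ([ENO], [BBCW]). In the theory of topological
phases it is called the symmetry localization anomaly. Barkeshli and
Cheng [BC] raised the problem of detecting it by numerical invariants,
preferably by the modular data. They found conditions on the modular
data and on the permutation induced by $T$ whose failure forces the
class to be non-zero. These conditions work in one direction only.
Orii [O2] proved that the class always vanishes when $\CC$ is pointed,
and Ding and Qi [DQ] reformulated it by a folding construction. To our
knowledge, no complete numerical test has been known for a general
$\CC$, nor whether the test of [BC] is already complete.
\par
We answer both questions. A choice of $\rho:T^2\simeq\mathrm{id}$
attaches a phase $\eta(x)$, the Kramers indicator, to each simple
object $x$ fixed by $T$. One can then form the sum
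$Z_\rho=D\iv\sum_x\eta(x)d_x\theta_x$ of Wang and Levin [WL]. We prove
that $Z_\rho$ behaves like a Frobenius--Schur indicator: it is $\pm1$
if $\rho$ defines an action of $\BZ/2$, and is $0$ if it does not
(Theorem 4.2). Consequently the indicators for a single, arbitrary
$\rho$ decide whether the obstruction vanishes (Corollary 4.3). Some
input of this kind is unavoidable. We construct two symmetries of one
category which induce the same permutation, and of which exactly one
is obstructed (Theorem 5.2).
\par
The main tool is an object $M$ of $\CC$, defined for every $\rho$,
whose character is $\eta$. It lies in a twisted centre of $\CC$, in
the sense of [GNN], and the failure of $\rho$ to define an action
turns out to be the commutator of the twist of $M$ with its twisted
half-braiding. When $\rho$ does define an action, the numerical
properties of $M$ are familiar to physicists. Its multiplicities are
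the ground state degeneracies on a M\"obius band of [BBCJW]. Their
integrality, the equality $Z_\rho=\pm1$, and the relation of $Z_\rho$
to the twist were obtained by path integral arguments in [BBCJW] and
[BC] (see also [TY], [QJW]), and algebraically for pointed categories
in [WL], [LT], [O1]. Our arguments prove these statements for all
$\CC$, but we claim no priority for that case. The recent paper [OT]
also concerns this subject, and we have not compared its results with
ours.

\section{Time reversal symmetries}
\para{1.1.}
Let $\CC$ be a unitary modular category, with unit $\one$, braiding
$c$, twist $\theta$ and adjoint $\dagger$. We write $\Tr$ for the
spherical trace, and $I$ for a set of representatives of the simple
objects. For objects $V,W$ put
\[
d_V=\Tr 1_V,\qquad \mu_{V,W}=c_{W,V}c_{V,W},\qquad s_{V,W}=\Tr\mu_{V,W}.
\]
Then $\theta_{V\ot W}=\mu_{V,W}(\theta_V\ot\theta_W)$ and
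$s_{V,W}=s_{W,V}=\ol{s_{V^*,W}}$. If $x$ is simple, either partial
trace of $c_{x,x}$ is $\theta_x$, the partial trace of $\mu_{x,V}$
over $V$ is $s_{x,V}/d_x$, and $V\mapsto s_{x,V}/d_x$ is a character
of the Grothendieck ring. Put $D=(\sum_{x\in I}d_x^2)^{1/2}$ and
$\xi=D\iv\sum_{x\in I}d_x^2\theta_x$. By [BK, 3.1] we have $|\xi|=1$
and, for $a,b\in I$,
\begin{align*}
\tag{1.1.1}
\sum_{x\in I}s_{a,x}\ol{s_{x,b}}&=D^2\delta_{a,b},\\
\tag{1.1.2}
\sum_{x\in I}d_x\theta_xs_{x,a}&=\xi D\,d_a\theta_a\iv.
\end{align*}
\par
Let $Z(\CC)$ be the centre of $\CC$. Its objects are pairs $(V,e)$,
where $e_x:x\ot V\to V\ot x$ is a half-braiding. Each $b\in\CC$ gives
two of them, $b^+=(b,c_{x,b})$ and $b^-=(b,c_{b,x}\iv)$, and the
functors $b\mapsto b^\pm$ are monoidal. We use the following theorem
of M\"uger [M].
\par\medskip\noindent
(1.1.3) \ $Z(\CC)$ is semisimple, and the objects $a^+\ot b^-$
$(a,b\in I)$ are a complete set of pairwise non-isomorphic simple
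objects.

\para{1.2.}
Let $T:\CC\to\CC$ be a conjugate-linear braided equivalence which
commutes with $\dagger$ and has a unitary monoidal structure. A
\emph{trivialization} of $T^2$ is a unitary monoidal isomorphism
$\rho:T^2\to\mathrm{id}$. We call $T$ a \emph{time reversal symmetry}
if a trivialization exists. For simple $x$ we have $d_{Tx}=d_x$ and
$\theta_{Tx}=\ol{\theta_x}$. In particular $\xi=\pm1$.
\par
Let $\CA$ be the group of monoidal automorphisms of the identity
functor. If $\CC=\bigoplus_{u\in U}\CC_u$ is the universal grading,
then $\CA$ is the character group of the finite abelian group $U$.
Moreover each element of $\CA$ is of the form $x\mapsto\mu_{x,b}$ for
a unique invertible $b\in I$ (see [GN]). We let $T$ act on $\CA$ by
$(T\lambda)(x)=\ol{\lambda(Tx)}$.
\par
The trivializations are the $\lambda\rho$ with $\lambda\in\CA$. Define
$\omega=\omega_\rho\in\CA$ by
\[
T(\rho_x)=\omega(x)\rho_{Tx}\qquad(x\text{ simple}).
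\]
We say that $\rho$ is \emph{coherent} if $\omega=1$. This is the
condition for $(T,\rho)$ to be an action of $\BZ/2$. By the definition,
\begin{equation*}
\tag{1.2.1}
\omega_{\lambda\rho}(x)=\omega_\rho(x)\lambda(x)\iv\lambda(Tx)\iv.
\end{equation*}
Naturality gives $T^2(\rho_x)=\rho_{T^2x}$, whence
$\omega\cdot T\omega=1$. So $\omega$ defines a class in
$H^3(\BZ/2,\CA)$, independent of $\rho$. This is the obstruction class
of $T$. It vanishes precisely when some trivialization is coherent,
and in that case we call $T$ \emph{unobstructed}.

\para{1.3.}
Fix a trivialization $\rho$, not necessarily coherent. Let $x$ be a
simple object. If $Tx\not\simeq x$, put $\eta(x)=0$. Otherwise choose
a unitary $\phi:Tx\to x$, and define the phase
$\eta(x)=\eta_\rho(x)$ by
\begin{equation*}
\tag{1.3.1}
\phi\,T(\phi)=\eta(x)\rho_x.
\end{equation*}
Since $T$ is conjugate-linear, $\eta(x)$ does not depend on $\phi$.
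Evaluating $\phi\,T(\phi)T^2(\phi)$ in two ways, we find that
\begin{equation*}
\tag{1.3.2}
\eta(x)^2=\omega(x)\qquad\text{if }Tx\simeq x.
\end{equation*}
Thus $\eta(x)$ is a sign when $\rho$ is coherent and $Tx\simeq x$.
Clearly $\eta_{\lambda\rho}=\lambda\iv\eta_\rho$. The
\emph{Wang--Levin sum} of $\rho$ is
\begin{equation*}
\tag{1.3.3}
Z_\rho=\frac1D\sum_{x\in I}\eta_\rho(x)d_x\theta_x.
\end{equation*}

\section{Reflections and twisted centres}
\para{2.1.}
We first replace $T$ by a linear functor. Pass to the equivalent
category whose objects are words in the objects of $\CC$ and their
formal duals, and let $T$ act on words letter by letter. In this model
the tensor product and the duality are strict, $x^{**}=x$, and $T$
commutes strictly with $\ot$, $*$, $\ev$ and $\coev$. Here
$\coev_x:\one\to x\ot x^*$, and $\coev_x^\dagger=\ev_{x^*}$. We have
$\rho_{x\ot y}=\rho_x\ot\rho_y$ and $\rho_{x^*}=(\rho_x\iv)^*$, where
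$f^*$ denotes the transpose of a morphism $f$. Put
\[
Rx=(Tx)^*,\qquad R(f)=(T(f)^\dagger)^*.
\]
Then $R$ is a covariant linear equivalence, and $R^2=T^2$. Since $c$
is unitary and $(c_{x,y})^*=c_{x^*,y^*}$, we have
\begin{equation*}
\tag{2.1.1}
R(f\ot g)=Rg\ot Rf,\qquad R(c_{x,y})=c_{Rx,Ry}\iv,\qquad
R(\coev_x)=\coev_{Tx}.
\end{equation*}
For simple $x$ we also have
\begin{equation*}
\tag{2.1.2}
d_{Rx}=d_x,\qquad\theta_{Rx}=\theta_x\iv,\qquad
R(\rho_x)=\omega(x)\iv\rho_{Rx}.
\end{equation*}

\begin{lemma}
For simple $x$, the linear operator $f\mapsto(\rho_x\ot1)R(f)$ on
$\Hom(\one,x\ot Rx)$ has trace $\ol{\eta(x)}$.
\end{lemma}
\begin{proof}
The space is zero unless $Tx\simeq x$. In that case it is spanned by
$f=(\phi\ot1)\coev_{Tx}$, with $\phi$ as in 1.3. The morphism $R\phi$
is the transpose of $T(\phi)\iv$. Hence
\[
R(f)=(1\ot R\phi)\coev_{T^2x}=(T(\phi)\iv\ot1)\coev_{Tx}.
\]
By (1.3.1), $\rho_xT(\phi)\iv=\ol{\eta(x)}\phi$, and the lemma follows.
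\end{proof}

\para{2.3.}
The maps $j_{x,y}=c_{Rx,Ry}:Rx\ot Ry\to R(x\ot y)$ make $R$ a monoidal
functor, by the braid relation. Let $\CZ$ be the centre of $\CC$
twisted by this functor. An object of $\CZ$ is an object $Y\in\CC$
with natural isomorphisms $\sigma_x:x\ot Y\to Y\ot Rx$ such that
\begin{equation*}
\tag{2.3.1}
\sigma_{x\ot y}=(1\ot j_{x,y})(\sigma_x\ot1)(1\ot\sigma_y).
\end{equation*}
The morphisms of $\CZ$ are the morphisms of $\CC$ commuting with
$\sigma$. Their kernels and images again lie in $\CZ$. For
$(V,e)\in Z(\CC)$ and $Y\in\CZ$, the maps $(1\ot\sigma_x)(e_x\ot1)$
make $V\ot Y$ an object of $\CZ$.
\par
Given $Y\in\CZ$, we define
\begin{align*}
\tau_x&=(\theta_x\ot1)\mu_{x,Y}=\theta_{x\ot Y}(1\ot\theta_Y\iv)
  &&:x\ot Y\to x\ot Y,\\
\beta_x&=c_{Y,Rx}\sigma_x&&:x\ot Y\to Rx\ot Y,\\
\alpha_x&=\tau_{Rx}\iv\beta_x&&:x\ot Y\to Rx\ot Y.
\end{align*}
A morphism of $\CC$ commutes with $\sigma$ if and only if it commutes
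with $\beta$.

\para{2.4.}
We use the following shorthand for morphisms between objects of the
form $v\ot w\ot Y$. The letters $c$ and $c\iv$ stand for
$c_{v,w}\ot1$ and $c_{w,v}\iv\ot1$. The letters $\alpha,\beta,\tau$
stand for $1\ot\alpha_w$, $1\ot\beta_w$, $1\ot\tau_w$. A word is read
from right to left, and at each step $v,w$ are the objects which then
occupy the first two places.
\par
For arbitrary morphisms $f:x\ot Y\to Y\ot x'$ and $g:y\ot Y\to Y\ot y'$
we have
\begin{equation*}
\tag{2.4.1}
\begin{split}
&c_{Y,y'\ot x'}(1\ot c_{x',y'})(f\ot1)(1\ot g)\\
&\qquad=(1\ot c_{Y,x'}f)(c_{x,y'}\ot1)(1\ot c_{Y,y'}g).
\end{split}
\end{equation*}
Indeed, the product of the first two factors on the left is
$(1\ot c_{Y,x'})c_{Y\ot x',y'}$, and one moves $f$ through
$c_{Y\ot x',y'}$ by naturality. Hence (2.3.1) reads
\begin{equation*}
\tag{2.4.2}
\beta_{x\ot y}=\beta c\beta.
\end{equation*}
The next statement is immediate from the definitions.
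\par\medskip\noindent
(2.4.3) \ The map $\beta_x$ of the object $b^+\ot Y$ is $c\beta c$,
and that of $b^-\ot Y$ is $c\beta c\iv$.

\begin{lemma}
For $Y\in\CZ$ the following relations hold.
\begin{enumerate}
\item $c\beta c\beta c=\beta c\beta$.
\item $\alpha_{x\ot y}=\alpha c\iv\alpha$.
\item $\alpha c\beta c=c\beta c\iv\alpha$.
\end{enumerate}
In particular, $\beta_b:b^-\ot Y\to(Rb)^+\ot Y$ and
$\alpha_b:b^+\ot Y\to(Rb)^-\ot Y$ are isomorphisms in $\CZ$.
\end{lemma}
\begin{proof}
Apply the naturality of $\beta$ to $c_{x,y}$. By (2.1.1) and (2.4.2)
this gives $(\beta c\beta)c=c\iv(\beta c\beta)$, which is (i).
\par
On $v\ot w\ot Y$ we have $c\tau c=(\theta_v\ot1)\mu_{v,w\ot Y}$. So
$c\tau c$ commutes with any morphism acting only on the last two
factors, and $\tau_{v\ot w}=(c\tau c)\tau$. Since $\beta=\tau\alpha$,
\begin{equation*}
\tag{2.5.1}
\beta c\beta=\beta(c\tau c)c\iv\alpha=(c\tau c)\beta c\iv\alpha
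=(c\tau c)\tau\cdot\alpha c\iv\alpha.
\end{equation*}
This proves (ii). By (i) and (2.5.1),
$c\tau\cdot\alpha c\beta c=\beta c\beta=c\tau\cdot c\beta c\iv\alpha$,
and (iii) follows on cancelling $c\tau$.
\par
Relation (i) can be written as $\beta(c\beta c\iv)=(c\beta c)\beta$.
In view of (2.4.3), this and (iii) give the last assertion.
\end{proof}

The non-degeneracy of the braiding enters through the next lemma.

\begin{lemma}
Let $Y\in\CZ$, and let $t_v:v\to Rv$ be the partial trace of $\beta_v$
over $Y$. Let $f_i\in\Hom(\one,v)$ and $g_i\in\Hom(v,\one)$ be dual
bases. Then
\[
t_v=d_Y\sum_iR(f_i)g_i.
\]
\end{lemma}
\begin{proof}
Both sides are natural in $v$, so we may take $v=x$ simple. By (2.4.2),
$\beta_\one$ is an invertible idempotent, and hence $t_\one=d_Y$. It
remains to show that $t_x\ne0$ implies $x\simeq\one$.
\par
The map $t_x=t_x(Y)$ depends only on the isomorphism class of $Y$ in
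$\CZ$. We compute it for $b^\pm\ot Y$ by (2.4.3), tracing first over
$Y$. This gives
\[
c_{b,Rx}(1\ot t_x)c_{b,x}\iv=t_x\ot1,\qquad
c_{b,Rx}(1\ot t_x)c_{x,b}=(t_x\ot1)\mu_{x,b}.
\]
Tracing over $b$, we get $t_x(b^-\ot Y)=d_bt_x$ and
$t_x(b^+\ot Y)=(s_{x,b}/d_x)t_x$. But $b^-\ot Y\simeq(Rb)^+\ot Y$ by
Lemma 2.5. If $t_x\ne0$, it follows that $s_{x,Rb}=d_xd_{Rb}$ for all
$b$. The rows of $s$ indexed by $x$ and $\one$ are then proportional,
and $x\simeq\one$ by (1.1.1).
\end{proof}

\section{Crosscap objects}
\para{3.1.}
The category $\CZ$ does not depend on $\rho$. We now use $\rho$ to
define, for $Y\in\CZ$, an automorphism
\begin{equation*}
\tag{3.1.1}
\kappa_x=(\rho_x\ot1)\beta_{Rx}\alpha_x
\end{equation*}
of $x\ot Y$. One may picture $\alpha$ and $\beta$ as passages of a
strand through a crosscap, and $\kappa$ as a circuit along the
boundary of a M\"obius band. The proofs make no use of this picture.

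\begin{prop}
For every trivialization $\rho$, there is an object $M=M_\rho$ of
$\CZ$ with the following properties.
\begin{enumerate}
\item $\kappa_x=1$ on $x\ot M$ for all $x$.
\item $\End_\CZ M=\BC$.
\item $M\ot M^*\simeq\bigoplus_{b\in I}Tb\ot b$ in $\CC$. In
particular $d_M=D$.
\end{enumerate}
\end{prop}

\para{3.3.}
We call $M$ a \emph{crosscap object} for $\rho$. Its construction is
postponed to Section 6, which relies only on Sections 1 and 2 and on
3.1. We first determine its character.

\begin{theorem}
For every trivialization $\rho$ and every $x\in I$, we have
\[
s_{x,M}=D\,\eta(x).
\]
\end{theorem}
\begin{proof}
We evaluate the trace of the endomorphism
$E=(\rho_x\ot1\ot1)\beta_{x\ot Rx}$ of $x\ot Rx\ot M$ in two ways.
Trace first over $M$. By Lemma 2.6 with $v=x\ot Rx$, and by Lemma 2.2,
\[
\Tr E=d_M\sum_ig_i(\rho_x\ot1)R(f_i)=D\,\ol{\eta(x)}.
\]
Next put $\beta'=(\rho_x\ot1)\beta_{Rx}:Rx\ot M\to x\ot M$. By (2.4.2),
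\[
E=(1\ot\beta_x)(c_{x,x}\ot1)(1\ot\beta').
\]
Hence the partial trace of $E$ over the first factor is
$\theta_x\beta_x\beta'$. The condition $\kappa_x=1$ says that
$\beta'=\alpha_x\iv$. So $\beta_x\beta'=\tau_{Rx}$, and by (2.1.2)
\[
\Tr E=\theta_x\theta_{Rx}s_{Rx,M}=s_{Rx,M}=\ol{s_{Tx,M}}.
\]
Thus $s_{Tx,M}=D\eta(x)$. Now replace $x$ by $Tx$. We have
$\eta(Tx)=\eta(x)$, because both sides vanish unless $Tx\simeq x$.
This proves the theorem.
\end{proof}

Put $S_{ax}=\ol{s_{a,x}}/D$, as in [BC]. The theorem shows that the
degeneracies of [BBCJW] for a surface with $k$ crosscaps and $n$
punctures are dimensions of vector spaces, even when $\rho$ is not
coherent.

\begin{cor}
For $a_1,\dots,a_n\in I$ and $k\ge1$, we have
\[
\sum_{x\in I}S_{\one x}^{\,2-n-k}\eta(x)^kS_{a_1x}\cdots S_{a_nx}
=\dim\Hom(a_1\ot\cdots\ot a_n,M^{\ot k}).
\]
In particular, $\sum_xS_{ax}\eta(x)$ is the multiplicity of $a$ in $M$.
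\end{cor}
\begin{proof}
By (1.1.1), the multiplicity of $\one$ in an object $V$ is
$\sum_xS_{\one x}^2\,s_{x,V}/d_x$. The character $V\mapsto s_{x,V}/d_x$
takes the value $S_{ax}/S_{\one x}$ at $a^*$, and the value
$\eta(x)/S_{\one x}$ at $M$.
\end{proof}

\begin{remark}
Let $\CC$ be the double of a finite group $\Gamma$, and $T$ complex
conjugation, with its evident trivialization. In the notation of 5.1,
$\eta(g,\pi)$ is the Frobenius--Schur indicator of $\pi$ ([BBCJW]).
Comparing characters, one sees that $M$ is $\BC[\Gamma]$ with the
conjugation action, the basis vector $h$ having degree $h^2$. So the
multiplicity of $(g,\pi)$ in $M$ is $\sum_h\dim\pi^{Z_\Gamma(h)}$,
summed over the $Z_\Gamma(g)$-classes of solutions of $h^2=g$. Sums of
this form give the dimensions of $G(\BF_q)$-invariants in unipotent
representations of $G(\BF_{q^2})$, in the work of Kawanaka [K] and
Lusztig [L].
\end{remark}

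\section{The Wang--Levin sum}
The function $\omega$ can be recovered from the twist of a crosscap
object.

\begin{lemma}
For every simple $x$, we have on $x\ot M$
\[
(1\ot\theta_M)\beta_x=\omega(x)\,\beta_x(1\ot\theta_M).
\]
\end{lemma}
\begin{proof}
On any object $v\ot M$, write $t=1\ot\theta_M$ and
$\Theta=\theta_{v\ot M}$. By naturality $\Theta$ commutes with all
morphisms, and by 2.3 we have $\alpha_x=t\beta_x\Theta\iv$. The
condition $\kappa_x=1$ therefore becomes
\begin{equation*}
\tag{4.1.1}
\beta_{Rx}\,t\,\beta_x=(\rho_x\iv\ot1)\Theta.
\end{equation*}
Consider $P=\beta_{R^2x}\,t\,\beta_{Rx}\,t\,\beta_x$. Applying (4.1.1)
for $Rx$ to the three left factors, we get
$P=(\rho_{Rx}\iv\ot1)\,t\beta_x\Theta$. Applying it for $x$ to the
three right factors, and using the naturality of $\beta$, we get
\[
P=\beta_{R^2x}(\rho_x\iv\ot1)\,t\,\Theta
=(R(\rho_x)\iv\ot1)\,\beta_xt\,\Theta.
\]
Since $R(\rho_x)\iv=\omega(x)\rho_{Rx}\iv$ by (2.1.2), the lemma
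follows.
\end{proof}

We can now prove our main result.

\begin{theorem}
Let $T$ be a time reversal symmetry of a unitary modular category, and
$\rho$ any trivialization of $T^2$.
\begin{enumerate}
\item If $\rho$ is coherent, then $Z_\rho=\pm1$, and $\theta_M$ is the
scalar $\xi Z_\rho$.
\item If $\rho$ is not coherent, then $Z_\rho=0$, and $\theta_M$ is
not a scalar.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem 3.4 and (1.1.2),
\begin{equation*}
\tag{4.2.1}
Z_\rho=D^{-2}\sum_{x\in I}d_x\theta_xs_{x,M}=\xi D\iv\Tr\theta_M\iv.
\end{equation*}
Suppose that $\omega=1$. By Lemma 4.1, $\theta_M$ is an endomorphism
of $M$ in $\CZ$. It is therefore a scalar, by Proposition 3.2 (ii).
Since $d_M=D$, we obtain $Z_\rho=\xi\theta_M\iv$, which has absolute
value $1$. Each term of (1.3.3) is real, by (1.3.2) and the relation
$\theta_{Tx}=\ol{\theta_x}$. This proves (i).
\par
Suppose that $\omega(x)\ne1$ for some simple $x$. By Lemma 4.1,
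\[
\beta_x(1\ot\theta_M\iv)\beta_x\iv=\omega(x)(1\ot\theta_M\iv).
\]
Taking traces gives $d_x\Tr\theta_M\iv=\omega(x)d_x\Tr\theta_M\iv$.
Hence $\Tr\theta_M\iv=0$, and (ii) follows from (4.2.1).
\end{proof}

\begin{cor}
Fix any trivialization $\rho$. For $u\in U$ put
\[
z_u=\sum_{x\in I\cap\,\CC_u}\eta_\rho(x)d_x\theta_x.
\]
Then the following are equivalent.
\begin{enumerate}
\item $T$ is unobstructed.
\item $z_u\ne0$ for some $u\in U$.
\item There is an invertible object $b$ such that all the simple
summands of $b\ot M_\rho$ have the same twist.
\end{enumerate}
When they hold, $\sum_u|z_u|^2=D^2|\CA^T|/|\CA|$.
\end{cor}
\begin{proof}
We have $DZ_{\lambda\rho}=\sum_u\lambda(u)\iv z_u$ for $\lambda\in\CA$.
By Theorem 4.2 and the orthogonality of characters, the number of
coherent trivializations is
\[
\sum_{\lambda\in\CA}|Z_{\lambda\rho}|^2=|\CA|D^{-2}\sum_{u\in U}|z_u|^2.
\]
By (1.2.1), this number is $|\CA^T|$ if $T$ is unobstructed, and is $0$
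otherwise. This gives the equivalence of (i) and (ii), and the last
formula.
\par
Let $b$ be invertible, and let $\lambda(x)=\mu_{x,b}\iv$. Then
$s_{x,b\ot M_\rho}=D\eta_{\lambda\rho}(x)$. So
$b\ot M_\rho\simeq M_{\lambda\rho}$ in $\CC$, by Theorem 3.4 and
(1.1.1). By Theorem 4.2, the twist of this object is a scalar exactly
when $\lambda\rho$ is coherent. Hence (i) and (iii) are equivalent.
\end{proof}

\begin{remark}
Two known results illustrate the two directions of the criterion. If
$\CC$ is pointed, then $\one$ is the only simple object of the neutral
component. The corresponding $z_u$ is $1$, so $T$ is unobstructed,
which is the theorem of [O2].
\par
If $\CC=USp(4)_2$, then $D=\sqrt{20}$. The only simple objects with
real twist are $\one$ and an invertible object $\varepsilon$ of twist
$1$. By Corollary 3.5, $(1+\eta(\varepsilon))/\sqrt{20}$ is an integer,
and so $\eta(\varepsilon)=-1$ for every $\rho$. Thus all $Z_\rho$
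vanish, and $T$ is obstructed, as was found in [BC].
\end{remark}

\section{Symmetries with the same permutation}
\para{5.1.}
We now show that the indicators cannot be dropped from Corollary 4.3.
For a finite group $\Gamma$, let $\Hilb_\Gamma$ be the category of
finite dimensional $\Gamma$-graded Hilbert spaces. Its centre
$\CC(\Gamma)$, the double of $\Gamma$, is a unitary modular category.
The simple objects of $\CC(\Gamma)$ correspond to the conjugacy
classes of pairs $(g,\pi)$, where $g\in\Gamma$ and $\pi$ is an
irreducible representation of the centralizer $Z_\Gamma(g)$.

\begin{theorem}
There exist a group $\Gamma$ of order $2^{10}$, and time reversal
symmetries $T$ and $T'$ of $\CC(\Gamma)$, such that $Tx\simeq T'x$ for
every object $x$, while $T$ is unobstructed and $T'$ is obstructed.
\par
In particular, no condition on the modular data and the permutation of
simple objects is equivalent to the vanishing of the obstruction.
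\end{theorem}

\para{5.3.}
The two symmetries will differ by a $2$-cocycle which is symmetric on
commuting pairs. That such cocycles give autoequivalences fixing all
simple objects of a double was observed by Davydov [D].
\par
Let $\varphi$ be an automorphism of $\Gamma$ with $\varphi^2=1$. Let
$\psi:\Gamma\times\Gamma\to\{\pm1\}$ be a normalized $2$-cocycle, and
$r:\Gamma\to\{\pm1\}$ a function such that
\begin{equation*}
\tag{5.3.1}
\psi(g,h)\,\psi(\varphi g,\varphi h)=r(g)r(h)r(gh).
\end{equation*}
Define a conjugate-linear autoequivalence $F$ of $\Hilb_\Gamma$ by
$(FV)_{\varphi g}=\ol{V_g}$, with monoidal structure given by
$\psi(g,h)$ on $\ol{V_g}\ot\ol{W_h}$. By (5.3.1), multiplication by
$r(g)$ in degree $g$ is a unitary monoidal isomorphism
$F^2\to\mathrm{id}$. Passing to the centre, we obtain a time reversal
symmetry $T_\psi$ of $\CC(\Gamma)$, with a trivialization $\rho$.
\par
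Let $V$ be an object of the centre, and $h\in Z_\Gamma(g)$. Under $F$,
the half-braiding of $V_g$ with $h$ is conjugated and multiplied by
$\psi_g(h)=\psi(g,h)\psi(h,g)$. Hence
\begin{equation*}
\tag{5.3.2}
T_\psi(g,\pi)\simeq(\varphi g,\ (\ol\pi\ot\psi_g)\circ\varphi).
\end{equation*}
On the summand $\ol{V_g}$, the morphism $T_\psi(\rho_V)$ is $r(g)$ and
the morphism $\rho_{T_\psi V}$ is $r(\varphi g)$. Hence
\begin{equation*}
\tag{5.3.3}
\omega_\rho(g,\pi)=r(g)r(\varphi g).
\end{equation*}

\para{5.4.}
Let $P$ be the group generated by $a_1,\dots,a_4$, subject to the
relations that $a_i^2=1$ and that all commutators are central. Then
$P/[P,P]=\BF_2^4$, and the commutator induces a surjection
$\bigwedge^2\BF_2^4\to[P,P]$. It is an isomorphism. Indeed, for each
$i<j$ we can map $P$ onto the dihedral group of order $8$, sending
$a_i,a_j$ to generating reflections and the other generators to $1$.
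Thus $|P|=2^{10}$. Put
\[
w=[a_1,a_2],\qquad z=[a_1,a_2][a_3,a_4].
\]
A commutator of two elements of $P$ corresponds to a decomposable
bivector, while $z$ corresponds to a bivector of rank $4$. So $z$ is
not a commutator.
\par
Let $\wt\Gamma=P\times\langle v\rangle$, where $v$ has order $2$.
Since $vw$ is a central involution, there is an automorphism
$\wt\varphi$ of $\wt\Gamma$ given by
\[
a_1\leftrightarrow a_3,\qquad a_2\leftrightarrow a_4,\qquad v\mapsto vw.
\]
It fixes $z$. Its square is the identity on $P$, and sends $v$ to $vz$.
Therefore $\wt\varphi$ induces an involution $\varphi$ of
$\Gamma=\wt\Gamma/\langle z\rangle$, a group of order $2^{10}$. We keep
the letters $a_i,v,w$ for the images in $\Gamma$.
\par
Identify $\langle z\rangle$ with $\{\pm1\}$, and choose a section
$g\mapsto\dot g$ of $\wt\Gamma\to\Gamma$ with $\dot1=1$. Define $\psi$
and $r$ by
\[
\dot g\dot h=\psi(g,h)\,(gh)^{\textstyle\cdot},\qquad
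\wt\varphi(\dot g)=r(g)\,(\varphi g)^{\textstyle\cdot}.
\]
Then (5.3.1) holds because $\wt\varphi$ is a homomorphism.

\para{5.5.}
We prove Theorem 5.2. Let $T'=T_\psi$, and let $T$ be the symmetry
obtained from the same $\varphi$ with the trivial cocycle and $r=1$.
By (5.3.3), $T$ is unobstructed.
\par
If $g$ and $h$ commute in $\Gamma$, then $[\dot g,\dot h]$ lies in
$\langle z\rangle$. It equals $1$, since $z$ is not a commutator. Thus
$\psi_g=1$ for all $g$. By (5.3.2), $T$ and $T'$ induce the same
permutation of simple objects.
\par
Consider the invertible object $x=(v,1)$, where $1$ denotes the trivial
representation. Since $\wt\varphi^2(\dot v)=\dot vz$, we have
$r(v)r(\varphi v)=-1$. So $\omega_\rho(x)=-1$ for the trivialization
$\rho$ of ${T'}^2$ given in 5.3. Moreover $T'x\simeq(vw,1)$, and
$x\ot T'x\simeq(w,1)$. Let $y=(a_1,1)$. The element $a_1w$ is conjugate
to $a_1$ by $a_2$, and therefore
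\[
x\ot T'x\ot y\simeq(a_1w,1)\simeq y.
\]
It follows that $\lambda(x)\lambda(T'x)=1$ for all $\lambda\in\CA$. By
(1.2.1), $\omega_{\lambda\rho}(x)=-1$ for all $\lambda$. Hence no
trivialization of ${T'}^2$ is coherent, and Theorem 5.2 is proved.

\section{Proof of Proposition 3.2}
\para{6.1.}
We return to the setting of Section 2. First we note that $\CZ\ne0$.
Let $\CC_R$ be the $\CC$-bimodule category $\CC$ with right action
twisted by $(R,j)$. Between two non-zero finite semisimple module
categories over a fusion category there is always a non-zero module
functor, namely $m\mapsto\underline{\Hom}(m_0,m)\ot n_0$ for non-zero
objects $m_0,n_0$ (see [EGNO, 7.9]). So there is a non-zero bimodule
functor $\Phi:\CC\to\CC_R$. The isomorphisms
$x\ot\Phi(\one)\simeq\Phi(x)\simeq\Phi(\one)\ot Rx$ make $\Phi(\one)$ a
non-zero object of $\CZ$.
\par
We extend the shorthand of 2.4 to the letter $\kappa$.

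\begin{lemma}
Let $Y\in\CZ$.
\begin{enumerate}
\item $\kappa_b$ is an automorphism of $b^+\ot Y$ in $\CZ$.
\item The map $\kappa_x$ of the object $b^+\ot Y$ is $c\kappa c$.
\item $\kappa_{x\ot y}=c\iv\kappa c\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma 2.5, $\kappa_b$ is a composite of isomorphisms
\[
b^+\ot Y\to(Rb)^-\ot Y\to(R^2b)^+\ot Y\to b^+\ot Y
\]
in $\CZ$. This gives (i).
\par
In (ii) and (iii), all occurrences of $\rho$ can be moved to the left
end by the naturality of $c$. It is thus enough to prove the formulas
with $\beta\alpha$ in place of $\kappa$. For the object $b^+\ot Y$, the
maps $\beta$ and $\tau$ are $c\beta c$ and $c\tau c$. Its map $\alpha$
is then $c\iv\alpha c$, and (ii) follows. Finally, Lemma 2.5 (iii) and
then Lemma 2.5 (i) give
\[
c\iv\beta(\alpha c\beta)\alpha
=(c\iv\beta c\beta c\iv)(\alpha c\iv\alpha)
=(\beta c\beta)(\alpha c\iv\alpha).
\]
By (2.4.2) and Lemma 2.5 (ii), the right hand side is
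$\beta_{R(x\ot y)}\alpha_{x\ot y}$. This proves (iii).
\end{proof}

\para{6.3.}
For $Y\in\CZ$ put $\gamma_x=c_{Y,x}\iv\kappa_x:x\ot Y\to Y\ot x$. By
(2.4.1) and the naturality of $c$,
\[
c_{Y,x\ot y}(\gamma_x\ot1)(1\ot\gamma_y)=c\iv\kappa c\kappa.
\]
So Lemma 6.2 (iii) says that $\gamma$ is an ordinary half-braiding.
We obtain a functor
\[
N:\CZ\to Z(\CC),\qquad N(Y)=(Y,\gamma).
\]
Lemma 6.2 (ii) says that
\begin{equation*}
\tag{6.3.1}
N(b^+\ot Y)=b^+\ot N(Y).
\end{equation*}
Define an endomorphism $\Pi_Y$ of $Y$ by
\[
\Pi_Y=D^{-2}\sum_{x\in I}d_x\,
(\ev_x\ot1)(1_{x^*}\ot\kappa_x)(\coev_{x^*}\ot1).
\]
It commutes with all morphisms of $\CZ$. It is itself a morphism of
$\CZ$, by Lemma 6.2 (i), since $b\mapsto b^+$ is a monoidal functor.

\begin{lemma}
$\Pi_Y$ is the projection of $N(Y)$ onto the sum of its isotypic
components of type $\one^+\ot b^-$ $(b\in I)$. Moreover, $\Pi_Y=1$ if
and only if $\kappa_x=1$ for all $x$.
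\end{lemma}
\begin{proof}
Decompose $N(Y)$ by (1.1.3). On a summand $a^+\ot b^-$, the map
$\kappa_x=c_{Y,x}\gamma_x$ equals $\mu_{x,a}\ot1_b$. So $\Pi_Y$ acts on
this summand as the scalar $D^{-2}\sum_xd_xs_{x,a}/d_a$, which is
$\delta_{a,\one}$ by (1.1.1). If only $a=\one$ occurs, then all
$\kappa_x$ are $1$. The converse is clear from the definition of
$\Pi_Y$.
\end{proof}

\para{6.5.}
Take a non-zero $Y\in\CZ$, and a summand $a^+\ot b^-$ of $N(Y)$. By
(6.3.1) and Lemma 6.4, the projection $\Pi$ of $(a^*)^+\ot Y$ is
non-zero. Its image is a non-zero object of $\CZ$ on which $\kappa=1$.
Among all such objects choose one, $M$, of minimal length in $\CC$.
The kernel of an endomorphism of $M$ in $\CZ$ again satisfies
$\kappa=1$, so it is $0$ or $M$. Thus $\End_\CZ M$ is a finite
dimensional division algebra over $\BC$, and equals $\BC$. This proves
(i) and (ii) of the proposition.
\par
If $a\in I$ and $a\ne\one$, then $\Pi=0$ on $a^+\ot M$, while $\Pi=1$
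on $M$. Hence $\Hom_\CZ(a^+\ot M,M)=0$. By Lemma 2.5,
$a^+\ot b^-\ot M\simeq(a\ot Rb)^+\ot M$. We conclude that, for all
$a,b\in I$,
\begin{equation*}
\tag{6.5.1}
\dim\Hom_\CZ(a^+\ot b^-\ot M,M)=\dim\Hom(a\ot Rb,\one)=
\begin{cases}1&\text{if }a\simeq Tb,\\0&\text{otherwise.}\end{cases}
\end{equation*}

\para{6.6.}
To prove (iii), we make $M\ot M^*$ an object of $Z(\CC)$. Let
\[
\wt\sigma_x=(\ev_M\ot1\ot1)(1\ot\sigma_x\ot1)(1\ot1\ot\coev_M):
M^*\ot x\to Rx\ot M^*.
\]
This map is invertible, for the same reason as in an ordinary centre.
Namely, the monoidal structure $j$ makes $R(x^*)$ a dual of $Rx$, and
the naturality of $\sigma$ for the evaluation and coevaluation shows
that the transpose of $\sigma_{x^*}$ is inverse to $\wt\sigma_x$. By
(2.3.1),
$\wt\sigma_{x\ot y}=(j_{x,y}\ot1)(1\ot\wt\sigma_y)(\wt\sigma_x\ot1)$.
It follows that
\[
h_x=(1\ot\wt\sigma_x\iv)(\sigma_x\ot1):x\ot M\ot M^*\to M\ot M^*\ot x
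\]
is a half-braiding. Put $H=(M\ot M^*,h)$.
\par
Let $(V,e)\in Z(\CC)$, and let $f:V\ot M\to M$ be a morphism of $\CC$,
with adjoint $\hat f:V\to M\ot M^*$. Then $\hat f$ is a morphism
$V\to H$ of $Z(\CC)$ if and only if
\[
(\sigma_x\ot1)(1\ot\hat f)=(1\ot\wt\sigma_x)(\hat f\ot1)e_x
\]
for all $x$. Moving the last factor $M^*$ to the source, this becomes
\[
\sigma_x(1\ot f)=(f\ot1)(1\ot\sigma_x)(e_x\ot1),
\]
which is the condition that $f$ be a morphism of $\CZ$. Therefore
\[
\Hom_{Z(\CC)}(V,H)\simeq\Hom_\CZ(V\ot M,M).
\]
By (6.5.1) and (1.1.3), $H\simeq\bigoplus_{b\in I}(Tb)^+\ot b^-$.
Forgetting the half-braidings gives the isomorphism in (iii). Taking
dimensions gives $d_M^2=D^2$, and $d_M>0$ by unitarity. This completes
the proof of Proposition 3.2.

\begin{remark}
Corollary 4.3 and Theorem 5.2 concern the obstruction of a given
symmetry. One may ask instead whether a given permutation is induced
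by at least one unobstructed symmetry. We do not know whether the
modular data decide this.
\end{remark}

\end{document}
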